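\documentclass{amsart}
\usepackage{amssymb,latexsym,enumerate}

\swapnumbers

\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\adef}{adef}
\DeclareMathOperator{\df}{def}

\begin{document}

\title[Relation Gaps and Free Products]
{Closing Relation Gaps in Free Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gruenberg and Linnell showed that the relation module of a free product
can have unexpectedly few generators. We prove that in a stable range
the group has equally few relators. First, if $G$ is any finitely
presented group and $K$ is a free abelian group of large rank, or a
free product of many copies of $C_p\times C_p$, then the natural
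presentation of $G*K$ has no relation gap. In the second case we give a
homological formula for the deficiency. Secondly, Gruenberg and
Linnell's formula gives the exact number of relators of any free
product of groups $G_i\times\mathbb Z^{r_i}$, once $r_i$ exceeds a
bound depending only on the presentation of $G_i$. Thirdly, the formula
is asymptotically exact for the free product of two finite abelian
groups of coprime orders. We do not settle their example with $r_i=1$.
\end{abstract}

\maketitle

\section{Introduction} \label{Sintroduction}

Let $R\hookrightarrow F\twoheadrightarrow G$ be a finite free
presentation of a group $G$. We write $d(F)$ for the rank of $F$,
$d_F(R)$ for the least number of normal generators of $R$, and
$d_G(\overline R)$ for the least number of generators of the relation
module $\overline R=R/R'$. The \emph{relation gap} of the presentation
is the non-negative integer
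\[
d_F(R)-d_G(\overline R).
\]
The \emph{deficiency} $\df(G)$ is the largest value of $d(F)-d_F(R)$
over all finite free presentations of $G$.

Gruenberg and Linnell \cite{GL} calculated $d_G(\overline R)$ for
several families of free products. Their answers are often much smaller
than the sum of the corresponding numbers for the factors, and they
asked in particular cases how many relators the groups need. Since
Bartholdi, Bridson, Mikhailov and Nicholson \cite{BBMN} have now found
presentations with positive relation gap, a saving in the module need
not be a saving in the group. We shall show that for large classes of
free products it is. Here are two special cases of our results.

\begin{Prop} \label{Pstable}
Given a finite free presentation of any group $G$, the resulting
presentation of $G*\mathbb Z^n$ has relation gap zero for all
sufficiently large $n$.
\end{Prop}

\begin{Prop} \label{Pcyclic}
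Let $G_1,\dots,G_n$ be nontrivial finite cyclic groups of pairwise
coprime orders, let $r_1,\dots,r_n\ge20$, and let $F/R$ be the natural
presentation of
$H=(G_1\times\mathbb Z^{r_1})*\dots*(G_n\times\mathbb Z^{r_n})$. Then
\[
d_F(R)=d_H(\overline R)=n+\sum_{i=1}^n\binom{r_i}2+\max_i r_i .
\]
\end{Prop}

The obvious set of relators in Proposition \ref{Pcyclic} has
$\sum r_i$ in place of $\max r_i$. When every $r_i$ is $1$, the right
hand side becomes $n+1$, which is the value of $d_H(\overline R)$ found
in \cite[Theorem 2.3]{GL}. Our methods do not determine $d_F(R)$ in
that case. Nor do they decide whether a finite group can have a
relation gap, though Corollary \ref{Cfinite} answers a stable form of
that question.

\section{Review and Overview} \label{Sreview}

We denote the cyclic group of order $p$ by $C_p$. Direct products of
cyclic groups are presented with one generator for each factor. The
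\emph{natural} presentation of a free or direct product is the one on
the disjoint union of the given generating sets of the factors.

Hog, Lustig and Metzler \cite{HLM} were the first to save a relator in a
free product: for distinct primes $p$ and $q$, they presented
$(C_p\times C_p)*(C_q\times C_q)$ with five relators. Their device,
which we also use, is to arrange that two relators have finite coprime
orders modulo the others, and then to replace them by their product.
The analogous group with $n$ factors is discussed in \cite[\S2]{GL} and
in \cite{Mannan08}. According to the notice withdrawing the latter
paper, a presentation of it with deficiency $-1$ is in Hog-Angeloni's
thesis \cite{HogAngeloni}, which we have not seen.

Our first theorem puts no restriction on one of the factors. For a
prime $p$, define the \emph{abelianised defect modulo $p$} by
\[
\adef_p(G)=\min\{d_G(\overline R/p\overline R)-d(F)\},
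\]
where $F/R$ runs through the finite free presentations of $G$.

\begin{Thm} \label{Tstable}
Let $F/R$ be a finite free presentation of a group $G$, let $p$ be a
prime, and let $K_n$ be the free product of $n$ copies of
$C_p\times C_p$. Then for all sufficiently large $n$,
\begin{enumerate}[\normalfont(a)]
\item the natural presentation of $G*K_n$ has relation gap zero;
\item $\df(G*K_n)=-\adef_p(G)-n$;
\item the natural presentation of $G*\mathbb Z^n$ has relation gap
zero.
\end{enumerate}
\end{Thm}

Part (c) is Proposition \ref{Pstable}. Since $\df(K_n)=-n$, part (b)
says that the contribution of $G$ to the deficiency of $G*K_n$ is
eventually a homological invariant, whatever $\df(G)$ may be. Nothing
similar happens for generators: by the Gru\v sko--Neumann theorem, the
generation gap of a free product is at least that of each factor.

Theorem \ref{Tstable} has two predecessors. Harlander
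\cite{Harlander96} closed relation gaps by forming \emph{direct}
products. Metzler \cite{Metzler90}, and Hog-Angeloni and Metzler
\cite{HAM}, used free products with copies of $C_2\times C_4$ to realise
Whitehead torsion and to turn simple homotopy equivalences into
Andrews--Curtis equivalences. The idea that an abelian free factor can
absorb a commutator of relators comes from these last two papers. To
obtain (b), we absorb $p$th powers of relators as well.

There is also a topological statement. A \emph{$D(2)$ complex} is a
finite connected complex $X$ of dimension at most $3$ such that
$H^3(X;M)=0$ for every $\mathbb Z\pi_1(X)$-module $M$. Such a complex
need not be homotopy equivalent to a finite $2$-complex
\cite{OpenAI,BBMN,Ivanov}.

\begin{Thm} \label{TD2}
Let $X$ be a $D(2)$ complex. Let $T_n$ be either the $2$-skeleton of the
$n$-torus or a wedge of $n$ copies of the complex of
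$\langle a,b\mid a^p,b^p,[a,b]\rangle$. Then $X\vee T_n$ is homotopy
equivalent to a finite $2$-complex for all sufficiently large $n$.
\end{Thm}

This is well known with a wedge of $2$-spheres in place of $T_n$ (see
\cite[Lemma 2.1]{Hambleton}). Spheres supply spare relators, whereas
$T_n$ has the least Euler characteristic of any finite $2$-complex with
its fundamental group. On the other hand $T_n$ cannot be replaced by an
aspherical $2$-complex, by \cite[Theorem 5.2]{Ivanov}.

Gruenberg and Linnell expected their formula for free products of groups
$G_i\times\mathbb Z$ to extend to free abelian groups of higher rank and
to suitable non-cyclic finite groups $G_i$ \cite[end of \S2]{GL}. For
large rank we prove more: the $G_i$ may be any finitely presented
groups, no coprimality is needed, and the formula counts relators.

\begin{Thm} \label{Tinfinite}
For $1\le i\le n$, let $G_i$ be given by $d_i$ generators and $k_i$
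relators, and let $\omega_i$ be the number of primes dividing the order
of the torsion subgroup of $H_1(G_i)\oplus H_2(G_i)$. Suppose that
\begin{equation} \label{Erange}
\binom{\lfloor r_i/2\rfloor}2\ge(1+\omega_i)(d_ir_i+k_i).
\end{equation}
Let $F_i/R_i$ be the natural presentation of
$H_i=G_i\times\mathbb Z^{r_i}$, and $F/R$ that of $H=H_1*\dots*H_n$.
Then
\[
d_F(R)=d_H(\overline R)=d(R/[R,F])
=\max_p\Bigl\{\sum_{i=1}^n d_{H_i}(\overline R_i/p\overline R_i)\Bigr\}.
\]
If the $G_i$ are finite of pairwise coprime orders, then $\omega_i$ may
be replaced by $1$ in \eqref{Erange}.
\end{Thm}

Condition \eqref{Erange} holds for all large $r_i$. It does not involve
$n$ or the other factors, so the saving is obtained with a fixed amount
of room in each factor. This uniformity is not provided by Theorem
\ref{Tstable}.

Finally we consider two finite factors of arbitrary rank.

\begin{Thm} \label{Tabelian}
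Let $A$ and $B$ be finite abelian groups of coprime orders, with
$d(A)=d\ge e=d(B)\ge2$. Let $F/R$ be the natural presentation of
$G=A*B$ on $d+e$ generators. Then
\[
d+e+\binom d2\le d_G(\overline R)\le d_F(R)\le d+e+\binom d2+(2e-3).
\]
\end{Thm}

Thus all but at most $2e-3$ of the $\binom e2$ commutator relators of
$B$ can be saved. For example, if $p$ and $q$ are distinct primes, then
$\df(C_p^d*C_q^d)\sim-d^2/2$ as $d\to\infty$, while the sum of the
deficiencies of the factors is asymptotic to $-d^2$.

\section{Preliminaries} \label{SPreliminaries}

Modules are right modules, $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$. For a
group $A$, we let $d(A)$ be its least number of generators. Homology
has integer coefficients unless others are shown.

For any finite free presentation $F/R$ of $G$ we have
\begin{equation} \label{Elower}
d(R/[R,F])\le d_G(\overline R)\le d_F(R).
\end{equation}
If $b$ is the torsion-free rank of $G/G'$, then Hopf's formula gives
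\begin{equation} \label{EHopf}
R/[R,F]\cong H_2(G)\oplus\mathbb Z^{d(F)-b}.
\end{equation}
In particular the minimum defining $\adef_p(G)$ exists, and
$\adef_p(C_p\times C_p)=1$.

If $F/R$ is the natural presentation of $G=G_1*\dots*G_n$ formed from
presentations $F_i/R_i$, then (cf.\ \cite[\S5]{GL})
\begin{equation} \label{Esum}
\overline R=\bigoplus_{i=1}^n\overline R_i\otimes_{\mathbb ZG_i}
\mathbb ZG,\qquad
R/[R,F]=\bigoplus_{i=1}^n R_i/[R_i,F_i].
\end{equation}
By the Gru\v sko--Neumann theorem, every finite free presentation of $G$
arises in this way. Taking one factor to be trivial, we see that $j$
extra generators mapping to $1$ add a free summand of rank $j$ to the
relation module.

\begin{Lem} \label{LBergman}
If $G=G_1*\dots*G_n$ is finitely presented, then
$\adef_p(G)=\sum_i\adef_p(G_i)$.
\end{Lem}
\begin{proof}
The inequality $\le$ follows from \eqref{Esum}. For the other we use
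Bergman's theorem. Put $\Lambda=\mathbb F_pG$, $\Lambda_0=\mathbb F_p$
and $\Lambda_i=\mathbb F_pG_i$ for $i\ge1$. A \emph{standard module} is
one given in the form $\bigoplus_{i=0}^nP_i\otimes_{\Lambda_i}\Lambda$.
A \emph{transfer} removes a direct summand $\Lambda_i$ from one
component $P_i$ and adds a summand $\Lambda_l$ to another component
$P_l$. By \cite[Theorem 2.3]{Bergman74}, a surjection from a finitely
generated standard module onto a standard module becomes, after finitely
many transfers and automorphisms of its domain, a map induced by
homomorphisms of the components. These homomorphisms are surjective,
because $\Lambda$ is free over each $\Lambda_i$.

Let $F/R$ be formed from presentations $F_i/R_i$, and put
$s=d_G(\overline R/p\overline R)$. Apply the theorem to a surjection
$\Lambda_0^s\otimes_{\Lambda_0}\Lambda\to\overline R/p\overline R$.
Counting the transfers, we find integers $s_0,\dots,s_n$ with sum $s$,
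an integer $j\ge0$, and modules $P_i$ such that
\[
P_i\oplus\Lambda_i^j\cong\Lambda_i^{s_i+j}
\]
and $P_i$ maps onto $\overline R_i/p\overline R_i$ for $i\ge1$. Here
$s_0=\dim P_0\ge0$. For $i\ge1$, the module
$\overline R_i/p\overline R_i\oplus\Lambda_i^j$ is generated by $s_i+j$
elements, and it is the relation module modulo $p$ of a presentation of
$G_i$ on $d(F_i)+j$ generators. Hence $s_i-d(F_i)\ge\adef_p(G_i)$, and
summing gives $s-d(F)\ge\sum_i\adef_p(G_i)$.
\end{proof}

\section{The Main Technical Results} \label{Smain}

Both results of this section alter the relators of one free factor by
relators of the others. Identities among the original relators then
impose relations on the inserted words, at no cost in the number of
relators.

\begin{Prop} \label{Pabsorb}
Let $F/R$ be a finite free presentation of $G$, and let $N$ be the
normal closure in $F$ of elements $\rho_1,\dots,\rho_k$ of $R$. The
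following hold for all sufficiently large $n$.
\begin{enumerate}[\normalfont(a)]
\item If $R=NR'R^p$, then $G*K_n$ is defined on its natural generators
by $k+3n$ relators.
\item If $R=NR'$, and $K$ is $K_n$ or $\mathbb Z^n$, then $G*K$ is
defined on its natural generators by $\rho_1,\dots,\rho_k$ together with
the standard relators of $K$, each multiplied by a suitable element of
$R$.
\end{enumerate}
\end{Prop}
\begin{proof}
(a) Write each of finitely many normal generators of $R$, modulo $N$, as
a product of commutators and $p$th powers of elements of $R$. Then for
all large $n$ there are $c\le n$ and elements $v_j,v_j',w_j\in R$ such
that $R$ is the normal closure of
\begin{equation} \label{Eclosure}
\rho_1,\dots,\rho_k,\qquad [v_j,v_j']\quad(1\le j\le c),\qquad
w_j^p\quad(c<j\le n).
\end{equation}
Let $a_j,b_j$ be the generators of the $j$th factor of $K_n$. Let $Q$ be
the group defined on the natural generators of $G*K_n$ by
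$\rho_1=\dots=\rho_k=1$ and
\begin{align}
a_j^p&=v_j, & b_j^p&=v_j', & [a_j,b_j]&=1 && (1\le j\le c),
\label{Ecomm}\\
a_j^p&=w_j, & b_j^p&=a_j^p, & a_j^{b_j}&=a_j^{1+p} && (c<j\le n).
\label{Epower}
\end{align}
All these relations hold in $G*K_n$. From \eqref{Ecomm} we get
$[v_j,v_j']=1$ in $Q$. In \eqref{Epower}, the element $a_j^p=b_j^p$
commutes with $b_j$, so $a_j^p=a_j^{p+p^2}$ and $w_j^p=1$. Thus the
elements \eqref{Eclosure}, and therefore all elements of $R$, are
trivial in $Q$. Once $v_j,v_j',w_j$ are trivial, both \eqref{Ecomm} and
\eqref{Epower} define $C_p\times C_p$. Hence $Q=G*K_n$.

(b) Now no $p$th powers are needed in \eqref{Eclosure}. For $K_n$, use
\eqref{Ecomm} for every $j$, with $v_j=v_j'=1$ when $j>c$. For
$\mathbb Z^n=\langle t_1,\dots,t_n\rangle$ with $n\ge4c$, use
\[
[t_{4j-3},t_{4j-2}]=v_j,\qquad [t_{4j-1},t_{4j}]=v_j'
\qquad(1\le j\le c),
\]
and $[t_i,t_l]=1$ for all remaining pairs $i<l$. Since $t_{4j-3}$ and
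$t_{4j-2}$ commute with $t_{4j-1}$ and $t_{4j}$, we again have
$[v_j,v_j']=1$, and the proof ends as before.
\end{proof}

For Theorem \ref{Tinfinite} we need to combine torsion relators from
arbitrarily many factors into one. We shall make each of them commute
with the product of its predecessors. The following definition describes
what this requires of a factor.

\begin{Def} \label{Dgood}
Let $F/R$ be a finite free presentation, let $f$ be the torsion-free
rank of $R/[R,F]$, and let $Z$ be free on $z_1,\dots,z_s$. We call $F/R$
\emph{$s$-good} if there are $f$ elements $h_1,\dots,h_f$ of $F*Z$ such
that
\begin{enumerate}[\normalfont(g1)]
\item their normal closure in $F*Z$ contains $[R,F]$ and $[Z,F]$;
\item on setting $z_1=\dots=z_s=1$, they become elements of $R$ which
generate $R/[R,F]$ modulo its torsion subgroup.
\end{enumerate}
\end{Def}

\begin{Thm} \label{Tmain}
Let $F/R$ be the presentation of $H=H_1*\dots*H_n$ formed from
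$s_i$-good presentations $F_i/R_i$, and let $U_i$ be the torsion
subgroup of $R_i/[R_i,F_i]$. Assume either that each $U_i$ is a direct
product of at most $s_i$ cyclic groups of prime-power order, or that the
$U_i$ have pairwise coprime orders and $d(U_i)\le s_i$. Then
\[
d_F(R)=d_H(\overline R)=d(R/[R,F])
=\max_p\Bigl\{\sum_{i=1}^n d_{H_i}(\overline R_i/p\overline R_i)\Bigr\}.
\]
\end{Thm}
\begin{proof}
Let $f_i$ be the torsion-free rank of $R_i/[R_i,F_i]$, let
$h_{i,1},\dots,h_{i,f_i}$ be the words given by Definition \ref{Dgood},
and put $\tau=d(U_1\times\dots\times U_n)$. By \eqref{Esum},
\[
d(R/[R,F])=\sum_i f_i+\tau=\max_p\sum_i\bigl(f_i+d(U_i/U_i^p)\bigr).
\]
Let $N_i$ be the normal closure in $F_i$ of the $h_{i,l}$ with all the
variables $z$ set equal to $1$. By (g1) and (g2), we have
$[R_i,F_i]\le N_i\le R_i$, and $U_i$ maps onto $R_i/N_i$. So
$\overline R_i/p\overline R_i$ is generated by $f_i+d(U_i/U_i^p)$
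elements. It needs that many, because it has a trivial quotient of that
dimension. This proves the last of the asserted equalities. In view of
\eqref{Elower}, it remains to find $\sum f_i+\tau$ normal generators
of $R$.

We first choose $\bar u_{i,j}\in U_i$, for $1\le j\le\tau$, so that
\begin{enumerate}[\normalfont(i)]
\item for each $i$, the $\bar u_{i,j}$ generate $U_i$ and at most $s_i$
of them are nontrivial;
\item for each $j$, the orders of $\bar u_{1,j},\dots,\bar u_{n,j}$ are
pairwise coprime.
\end{enumerate}
Under the second hypothesis, take a smallest generating set of each
$U_i$ and pad it with $1$'s. Under the first, decompose every $U_i$ into
cyclic factors of prime-power order. For each prime $p$, at most $\tau$
of all these factors are $p$-groups, and we label them with distinct
integers from $\{1,\dots,\tau\}$. The factors of $U_i$ labelled $j$
belong to different primes, so their product is cyclic. Let
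$\bar u_{i,j}$ generate it.

Lift $\bar u_{i,j}$ to $u_{i,j}\in R_i$, taking $u_{i,j}=1$ when
$\bar u_{i,j}=1$, and put
\[
w_{0,j}=1,\qquad w_{i,j}=u_{1,j}u_{2,j}\cdots u_{i,j}.
\]
For each $i$, assign the elements $w_{i-1,j}$ for which $u_{i,j}\ne1$ to
distinct variables among $z_1,\dots,z_{s_i}$, and assign $1$ to the other
variables. This is possible by (i). The substitution turns $h_{i,l}$
into an element $h_{i,l}^*$ of $F$, which lies in $R$ by (g2). Let $Q$
be the quotient of $F$ by the $\sum f_i+\tau$ relators
\[
h_{i,l}^*\quad(1\le i\le n,\ 1\le l\le f_i),\qquad
w_{n,j}\quad(1\le j\le\tau).
\]
We must show that $R$ has trivial image in $Q$.

By (g1), the subgroup $[R_i,F_i]$ is trivial in $Q$. Hence the order
$m_{i,j}$ of $u_{i,j}$ in $Q$ divides the order of $\bar u_{i,j}$. Also
by (g1), $w_{i-1,j}$ commutes with $u_{i,j}$ in $Q$. Orders multiply for
commuting elements of coprime orders, so (ii) and induction on $i$ show
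that $w_{i,j}$ has order $m_{1,j}\cdots m_{i,j}$. But $w_{n,j}=1$ in
$Q$. Therefore all the $u_{i,j}$, and with them all the $w_{i,j}$, are
trivial in $Q$. The relators $h_{i,l}^*$ now show that $N_i$ is trivial
in $Q$. Since $R_i$ is generated by $N_i$ and the $u_{i,j}$, the result
follows.
\end{proof}

\section{Finite Free Factors} \label{SFFF}

\begin{proof}[Proof of Theorem \ref{Tstable}(a),(b)]
(a) Let $E_n/S_n$ be the natural presentation of $G*K_n$ and put
\[
\varepsilon(n)=d_{G*K_n}(\overline S_n)-3n .
\]
The first formula in \eqref{Esum} gives
$\varepsilon(n+1)\le\varepsilon(n)$. The second, with \eqref{EHopf},
shows that $S_n/[S_n,E_n]$ maps onto $C_p^{3n}$, so
$\varepsilon(n)\ge0$. Hence there is $m$ such that
$\varepsilon(n)=\varepsilon(m)$ for all $n\ge m$. Apply Proposition
\ref{Pabsorb}(b) to $E_m/S_m$ and to lifts of a smallest generating set
of $\overline S_m$. For all large $n$ we obtain
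\[
d_{E_n}(S_n)\le d_{G*K_m}(\overline S_m)+3(n-m)
=\varepsilon(n)+3n=d_{G*K_n}(\overline S_n).
\]

(b) Choose a presentation $F/R$ at which $\adef_p(G)$ is attained, and
put $k=d_G(\overline R/p\overline R)$. By Proposition \ref{Pabsorb}(a),
for large $n$ the group $G*K_n$ has a presentation with $d(F)+2n$
generators and $k+3n$ relators. Thus $\df(G*K_n)\ge-\adef_p(G)-n$.
Conversely, Lemma \ref{LBergman} gives
\[
-\df(G*K_n)\ge\adef_p(G*K_n)=\adef_p(G)+n.\qedhere
\]
\end{proof}

Sometimes $n=1$ is enough. Put $u=x^3$ and $v=tx^2t^{-1}$. The
presentation $G=\langle x,t\mid x^6,[u,v]\rangle$ has relation gap one
\cite{BBMN}. However
\[
G*(C_2\times C_2)=\langle x,t,a,b\mid
v^u=v^4,\ a^2=x^6,\ b^2=a^2,\ a^b=a^3\rangle .
\]
Indeed the last three relations give $x^{12}=1$, as in \eqref{Epower}.
Then $(v^3)^u=v^{12}=1$, so $v^3=1$ and $x^6=1$, and the first relation
becomes $[u,v]=1$. By \eqref{Elower}--\eqref{Esum} the relation module
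needs four generators, so the gap has disappeared.

When $G$ is finite, we can treat all presentations of $G*K_n$ at once.

\begin{Cor} \label{Cfinite}
Let $G$ be a finite group and $p$ a prime. If $n$ is sufficiently
large, then every finite free presentation $E/S$ of $G*K_n$ satisfies
\[
d_E(S)=d_{G*K_n}(\overline S)=d(E)+\adef_p(G)+n .
\]
\end{Cor}
\begin{proof}
By Lemma \ref{LBergman}, we need only bound $d_E(S)$ from above. Each
finite free presentation $F/R$ of $G$ gives an exact sequence
\[
0\to\overline R/p\overline R\to(\mathbb F_pG)^{d(F)}\to\mathbb F_pG
\to\mathbb F_p\to0 .
\]
Over a finite dimensional algebra, adding a free summand of rank one
raises the number of generators of a module by exactly one. So
Schanuel's lemma shows that $d_G(\overline R/p\overline R)-d(F)$ equals
$\adef_p(G)$ for every such $F/R$. There are only finitely many
generating tuples of $G$ of length at most $|G|$. Take $n$ so large that
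Proposition \ref{Pabsorb}(a) applies to all the corresponding
presentations, with $k=d_G(\overline R/p\overline R)$.

Now $E/S$ is formed from presentations of the free factors. A generating
tuple of $G$ of length greater than $|G|$ has two equal entries, and a
Nielsen transformation replaces one of them by $1$. Also, every
generating tuple of $C_p\times C_p$ is Nielsen equivalent to a basis
followed by $1$'s. After a change of basis, $E/S$ is therefore one of the
presentations of $G*K_n$ just treated, with extra generators mapping to
$1$. Each of these requires one extra relator.
\end{proof}

If $p$ is a relation prime of $G$ in the sense of \cite[\S3]{GL}, then
$\adef_p(G)$ is the abelianised defect $\adef(G)$ of that paper. So the
abelianised defect of a finite group is always realised by relators in
this stable sense.

We turn to Theorem \ref{Tabelian}. Here the commutator relators will
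acquire finite order one at a time, each after its predecessors have
been killed. We group them by the sum of their indices, a pattern
familiar from constructions of pro-$p$ groups and Lie algebras with few
relations (cf.\ \cite{Wisliceny}).

Let $A$ be the direct product of cyclic groups $\langle a_i\rangle$ of
finite orders $m_i$, where $1\le i\le d$ and $d\ge2$. In the free group
on the $a_i$, put
\[
\sigma_k=\prod_{i<j,\ i+j=k}[a_i,a_j]\qquad(3\le k\le2d-1),
\]
with the factors in increasing order of $i$. Order all the pairs $i<j$
first by $i+j$ and then by $i$. Omit the $2d-3$ pairs which give the
last factors of the $\sigma_k$, and list the commutators of the
remaining pairs, in order, as $y_1,\dots,y_\alpha$. Thus
\[
\alpha=\binom d2-(2d-3)=\binom{d-2}2 .
\]

\begin{Lem} \label{Ldiagonal}
Suppose that elements $a_1,\dots,a_d$ of a group satisfy $a_i^{m_i}=1$
and $\sigma_k=1$ for all $i$ and $k$.
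\begin{enumerate}[\normalfont(a)]
\item If $1\le l\le\alpha$ and $y_1=\dots=y_{l-1}=1$, then
$y_l^{|A|}=1$.
\item If $y_1=\dots=y_\alpha=1$, then the $a_i$ commute.
\end{enumerate}
\end{Lem}
\begin{proof}
If all factors of $\sigma_k$ except the last are trivial, then so is the
last. This proves (b). For (a), let $y_l=[a_i,a_j]$ and $k=i+j$. The
same remark shows that every pair preceding $(i,j)$ has trivial
commutator. Hence $\sigma_k=1$ expresses $y_l^{-1}$ as a product of
commutators $[a_{i'},a_{j'}]$ with $i<i'<j'<j$. Since $i+i'$ and $i+j'$
are less than $k$, the element $a_i$ commutes with $a_{i'}$ and
$a_{j'}$. It therefore commutes with $y_l$, and so
$y_l^{m_i}=[a_i^{m_i},a_j]=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tabelian}]
The group $H_2(A)=A\wedge A$ needs $\binom d2$ generators, so the lower
bound follows from \eqref{Elower} and \eqref{EHopf}.

Define $\sigma_k'$ and $y_1',\dots,y_\beta'$ for $B$ in the same way as
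for $A$. Then $\beta=\binom{e-2}2\le\alpha$, and we put $y_l'=1$ for
$\beta<l\le\alpha$. Take as relators the $d+e$ power relators of the
generators, all the $\sigma_k$ and $\sigma_k'$, and the products
$y_ly_l'$ for $1\le l\le\alpha$. Their number is
\[
d+e+(2d-3)+(2e-3)+\alpha=d+e+\binom d2+(2e-3).
\]
In the group they define, suppose that $y_j=y_j'=1$ for all $j<l$. By
Lemma \ref{Ldiagonal}(a), the order of $y_l=(y_l')^{-1}$ divides both
$|A|$ and $|B|$, so $y_l=y_l'=1$. By induction this holds for all $l$,
and Lemma \ref{Ldiagonal}(b) shows that the group is $A*B$.
\end{proof}

\section{Infinite Free Factors} \label{SIFF}

\begin{proof}[Proof of Theorem \ref{Tstable}(c)]
Let $E_n/S_n$ now be the natural presentation of $G*\mathbb Z^n$, and put
\[
\varepsilon(n)=d_{G*\mathbb Z^n}(\overline S_n)-\binom n2 .
\]
Since $S_{n+1}$ is the normal closure of $S_n$ and $n$ further
commutators, we have $\varepsilon(n+1)\le\varepsilon(n)$. By
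\eqref{Elower}--\eqref{Esum}, $\varepsilon(n)\ge0$. Choose $m$ so that
$\varepsilon(n)=\varepsilon(m)$ for $n\ge m$. For large $n$, Proposition
\ref{Pabsorb}(b) presents $(G*\mathbb Z^m)*\mathbb Z^{n-m}$ with
$\varepsilon(m)+\binom m2+\binom{n-m}2$ relators. Adding the $m(n-m)$
commutators between the bases of $\mathbb Z^m$ and $\mathbb Z^{n-m}$
gives $\varepsilon(n)+\binom n2$ normal generators of $S_n$, as
required.
\end{proof}

It remains to supply good presentations for Theorem \ref{Tmain}.

\begin{Prop} \label{Pgood}
Let $G=\langle X\mid Y\rangle$, where $|X|=d$ and $|Y|=k$. If
\[
\binom{\lfloor r/2\rfloor}2\ge dr+k+s,
\]
then the natural presentation $F/R$ of $G\times\mathbb Z^r$ is $s$-good.
\end{Prop}
\begin{proof}
Let $T=\{t_1,\dots,t_r\}$. Then $F$ is free on $X\cup T$, and $R$ is the
normal closure of $Y$, the $[t,x]$ with $t\in T$ and $x\in X$, and the
\emph{basic commutators} $[t_i,t_j]$ with $i<j$. Put $q=dr+k+s$, and let
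$v_1,\dots,v_q$ be a list of the $[t,x]$, the elements of $Y$, and the
variables $z_1,\dots,z_s$.

Choose disjoint subsets $T_1,T_2$ of $T$, each of size
$\lfloor r/2\rfloor$. By hypothesis there are distinct basic commutators
$c_1,\dots,c_q$ in the letters of $T_1$, and distinct basic commutators
$c_1',\dots,c_q'$ in the letters of $T_2$. Our first $\binom r2$ words
are
\begin{equation} \label{Ewords}
c_lv_l^{-1},\quad c_l'v_l^{-1}\quad(1\le l\le q),
\qquad\text{and all other basic commutators.}
\end{equation}

We calculate in the quotient of $F*Z$ by \eqref{Ewords}. The element
$v_l=c_l$ commutes with $T\setminus T_1$, and $v_l=c_l'$ commutes with
$T\setminus T_2$. Hence $v_l$ lies in the centre of $\langle T\rangle$.
This applies in particular to each $[t,x]$, so for $x\in X$,
\[
[t_i,t_j]^x=\bigl[t_i[t_i,x],\,t_j[t_j,x]\bigr]=[t_i,t_j].
\]
Thus $v_l=c_l$ commutes with $X$, and therefore with all of $F$. Each of
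$z_1,\dots,z_s$, and each of the above normal generators of $R$, is equal
to $1$ or to some $v_l$. So the words \eqref{Ewords} already ensure
(g1).

Let $L=R/[R,F]$, let $f$ be its torsion-free rank, and let $L_0$ be the
subgroup generated by the images of $Y$ and the $[t,x]$. Let $E$ be the
free group on $T$. Killing $X$ induces a map $L\to E'/[E',E]$ which
vanishes on $L_0$, and $E'/[E',E]$ is free abelian on the basic
commutators. It follows that $L$ is the direct sum of $L_0$ and the free
abelian group on the basic commutators. Hence $L_0$ has torsion-free rank
$f-\binom r2$. For our remaining words, take $f-\binom r2$ elements of
$R$ representing a basis of $L_0$ modulo torsion. When the variables are
set equal to $1$, the words \eqref{Ewords} lie in $R$ and are congruent
modulo $L_0$ to the basic commutators. This gives (g2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tinfinite}]
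Let $U_i$ be the torsion subgroup of $R_i/[R_i,F_i]$. It lies in the
subgroup called $L_0$ in the last proof, so $d(U_i)\le d_ir_i+k_i$. By
\eqref{EHopf} and the K\"unneth formula, $U_i$ is isomorphic to the
torsion subgroup of $H_2(G_i)\oplus H_1(G_i)^{r_i}$. It is therefore a
direct product of at most $s_i=\omega_i(d_ir_i+k_i)$ cyclic groups of
prime-power order. By \eqref{Erange} and Proposition \ref{Pgood},
$F_i/R_i$ is $s_i$-good, and Theorem \ref{Tmain} applies.

If the $G_i$ are finite of pairwise coprime orders, then the $U_i$ also
have pairwise coprime orders. We may then take $s_i=d_ir_i+k_i$ and use
the second hypothesis of Theorem \ref{Tmain}.
\end{proof}

To deduce Proposition \ref{Pcyclic}, take $d_i=k_i=1$ and note that
$\binom{\lfloor r/2\rfloor}2\ge2(r+1)$ for all $r\ge20$. Here
$R_i/[R_i,F_i]$ is the direct sum of $G_i^{r_i}$ and a free abelian
group of rank $1+\binom{r_i}2$, which gives the stated number.

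\section{Appendix} \label{SApp}

We deduce Theorem \ref{TD2} from Proposition \ref{Pabsorb} and the
following theorem of Mannan \cite[Theorem 3.4]{Mannan09}: every $D(2)$
complex is homotopy equivalent to the result of Quillen's plus
construction on the complex of a finite presentation, with respect to a
perfect normal subgroup.

\begin{proof}[Proof of Theorem \ref{TD2}]
Let $G=\pi_1(X)$. We may assume that $X$ contains the complex $Y$ of a
finite presentation, with relators $\rho_1,\dots,\rho_k$ in a free group
$F$, such that $\pi_1(Y)\to G$ is onto with perfect kernel and
$H_*(X,Y;\mathbb ZG)=0$. Let $R$ be the kernel of $F\to G$, and $N$ the
normal closure of the $\rho_i$. Then $R=NR'$. Also $R$ is finitely
generated as a normal subgroup, because $G$ is finitely presented.

Let $K=\pi_1(T_n)$. For large $n$, let $V\supseteq Y$ be the complex of
the presentation of $G*K$ given by Proposition \ref{Pabsorb}(b), and put
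$W=X\cup_YV$. The attaching words of the $2$-cells of $V$ outside $Y$
differ from those of $T_n$ by elements of $R$, and these are
null-homotopic in $X$. Hence $W\simeq X\vee T_n$, and the inclusion
$V\to W$ induces an isomorphism of fundamental groups.

The cellular chain complex $C_*(X,Y;\mathbb ZG)$ is a bounded acyclic
complex of free modules, so it is contractible. The chain complex of the
pair of universal covers $(\widetilde W,\widetilde V)$ is obtained from
it by extending scalars to $\mathbb Z[G*K]$, and is therefore acyclic.
By Whitehead's theorem, $W$ is homotopy equivalent to the finite
$2$-complex $V$.
\end{proof}

\end{document}
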